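\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\ch}{{\rm ch}}

\title{{\large\bf The backbone choice number of planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $q$-backbone choice number of a planar graph with a matching backbone is at most $q+4$, and that this is best possible for every $q$. The case $q=2$ gives a backbone $6$-colouring without using the Four Colour Theorem, which answers a question of Broersma, Fujisawa, Marchal, Paulusma, Salman and Yoshimoto. We also obtain the bound $2q+3$ for path backbones, and determine the worst case for tree backbones up to one.
\end{abstract}

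\section{Introduction}

Let $G$ be a finite simple graph, $H$ a subgraph of $G$, called the {\em backbone}, and $q$ a positive integer. A {\em $q$-backbone colouring} of $(G,H)$ is a proper colouring $\phi:V(G)\to\mathbb Z$ such that $|\phi(u)-\phi(v)|\ge q$ for every edge $uv$ of $H$. We write $BBC_q(G,H)$ for the least $k$ for which there is such a colouring with colours in $\{1,\ldots,k\}$.

Given a finite list $L(v)$ of integers for each vertex $v$, an {\em $L$-colouring} is a proper colouring with $\phi(v)\in L(v)$ for all $v$. The {\em $q$-backbone choice number} $\ch_q(G,H)$ is the least $k$ such that $(G,H)$ has a $q$-backbone $L$-colouring whenever all lists have size $k$. Thus $BBC_q(G,H)\le\ch_q(G,H)$, and $\ch_1(G,H)$ is the choice number of $G$.

Backbone colouring was introduced by Broersma, Fomin, Golovach and Woeginger \cite{BFGW}. They observed that the Four Colour Theorem gives $BBC_2(G,T)\le7$ for a planar graph $G$ with a spanning tree $T$, and asked for a proof that avoids this theorem. For a perfect matching $M$ of a planar graph $G$, Broersma, Fujisawa, Marchal, Paulusma, Salman and Yoshimoto \cite{BFM} deduced $BBC_2(G,M)\le 6$ from the Four Colour Theorem. They asked whether this bound can be proved without it, and also whether $6$ can be replaced by $5$.

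These arguments give nothing for lists, since planar graphs are $5$-choosable \cite{Tho} but need not be $4$-choosable \cite{Voi}. The list version of backbone colouring was introduced by Bu, Finbow, Liu and Zhu \cite{BFLZ}, who proved bounds in terms of the degrees in $G$ and $H$. Its circular variant was studied by Havet and King \cite{HK}.

Our main result allows more general constraints. A {\em difference assignment} $D$ gives each unordered pair $uv$ of distinct vertices, adjacent or not, a finite and possibly empty set $D_{uv}$ of positive integers. A colouring $\phi$ {\em avoids} $D$ if $|\phi(u)-\phi(v)|\notin D_{uv}$ for every pair $uv$. Put
$$s(v)=\sum_{u\ne v}|D_{uv}|.$$
A fixed colouring of the other vertices can exclude as many as $2s(v)$ colours at $v$ through $D$. Nevertheless, $s(v)$ extra colours are enough.

\begin{theorem}\label{thm-main}
Let $G$ be a planar graph and $D$ a difference assignment. If $|L(v)|\ge5+s(v)$ for every vertex $v$, then $G$ has an $L$-colouring that avoids $D$.
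\end{theorem}

\begin{theorem}\label{thm-matching}
Let $q\ge1$. If $G$ is planar and $H$ is a subgraph of maximum degree $\Delta(H)$, then
$$\ch_q(G,H)\le5+(q-1)\Delta(H).$$
The maximum of $\ch_q(G,M)$ over all planar graphs $G$ and matchings $M$ of $G$ is exactly $q+4$.
\end{theorem}

The Four Colour Theorem is not used in this paper, nor in the proofs of the results that we apply. So Theorem \ref{thm-matching} with $q=2$ supplies the proof of $BBC_2(G,M)\le6$ asked for in \cite{BFM}. It also shows that $5$ colours do not suffice for lists. Whether they suffice when every list is $\{1,\ldots,5\}$ is not decided here.

For a Hamiltonian path $P$, Theorem \ref{thm-matching} gives $\ch_2(G,P)\le7$, which answers the question of \cite{BFGW} for path backbones. For arbitrary trees we fall one colour short of answering it. The next theorem gives $8$ colours, while the Five Colour Theorem gives $9$.

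\begin{theorem}\label{thm-forest}
Let $q\ge1$. The maximum of $\ch_q(G,F)$ over all planar graphs $G$ and forests $F\subseteq G$ is either $2q+3$ or $2q+4$.
\end{theorem}

\section{A proof of Theorem \ref{thm-main}}

Fix an ordering of $V(G)$, take a variable $x_v$ for each vertex $v$, and let
$$P_G(x)=\prod_{uv\in E(G),\ u<v}(x_v-x_u).$$
For a function $\eta$ from $V(G)$ to the non-negative integers, write $x^\eta=\prod_vx_v^{\eta(v)}$. We need two known results. The first is the Combinatorial Nullstellensatz. The second says that planar graphs have Alon--Tarsi number at most $5$.

\begin{theorem}[Alon \cite{Alon}]\label{thm-cn}
Let $R$ be a real polynomial in the variables $x_v$. Suppose that $x^\eta$ has non-zero coefficient in $R$ and that $\sum_v\eta(v)=\deg R$. If $A_v\subseteq\mathbb R$ and $|A_v|>\eta(v)$ for all $v$, then $R$ is non-zero at some point of $\prod_vA_v$.
\end{theorem}

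\begin{theorem}[Zhu \cite{Zhu}]\label{thm-at}
If $G$ is planar, then some monomial $x^\eta$ with $\eta(v)\le4$ for all $v$ has non-zero coefficient in $P_G$.
\end{theorem}

For circular colourings, Norine, Wong and Zhu \cite{NWZ} and Havet and King \cite{HK} applied Theorem \ref{thm-cn} with the colours represented by roots of unity. We represent the colour $c$ by $t^c$, where $t$ is a free parameter. The leading term in $t$ then reduces the coefficient we need to a coefficient of $P_G$.

\medskip\noindent{\bf Proof of Theorem \ref{thm-main}.}
Define
$$R_t(x)=P_G(x)\prod_{uv}\ \prod_{j\in D_{uv}}(x_u-t^jx_v)(x_v-t^jx_u),$$
where the outer product runs over all unordered pairs of distinct vertices. This polynomial is homogeneous in $x$, of degree $|E(G)|+\sum_vs(v)$. For $j\ge1$ we have
$$(x_u-t^jx_v)(x_v-t^jx_u)=t^{2j}x_ux_v-t^j(x_u^2+x_v^2)+x_ux_v.$$
Let $N=\sum_{uv}\sum_{j\in D_{uv}}2j$. Multiplying out, we get
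\begin{equation}\label{eq-lead}
R_t(x)=t^N\,x^s\,P_G(x)+(\text{terms of degree less than $N$ in $t$}).
\end{equation}

Take $\eta$ as in Theorem \ref{thm-at}, and let $C(t)$ be the coefficient of $x^{\eta+s}$ in $R_t(x)$. By (\ref{eq-lead}), the coefficient of $t^N$ in $C(t)$ equals the coefficient of $x^\eta$ in $P_G$. Hence $C$ is a non-zero polynomial, and we can fix a real number $t>1$ with $C(t)\ne0$.

Let $A_v=\{t^c:c\in L(v)\}$. Then $|A_v|\ge5+s(v)>\eta(v)+s(v)$. By Theorem \ref{thm-cn}, there are colours $\phi(v)\in L(v)$ such that $R_t$ is non-zero at the point given by $x_v=t^{\phi(v)}$. The factors of $P_G$ are non-zero at this point, so $\phi$ is proper. The two factors belonging to $j\in D_{uv}$ are also non-zero, so $\phi(u)-\phi(v)\ne\pm j$. Thus $\phi$ avoids $D$.
\qed

\section{An alternate proof}

Theorem \ref{thm-main} can also be derived from the painting game, which is played on a graph whose vertices are initially uncoloured. In each round Lister marks a non-empty set of uncoloured vertices, and Painter colours an independent subset of the marked set.

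\begin{theorem}[Schauz \cite{Sch}]\label{thm-paint}
On a planar graph, Painter has a strategy under which every vertex that is marked five times is coloured, at the latest in the round of its fifth mark.
\end{theorem}

We use the colours in increasing order. This is a familiar device for greedy colourings in channel assignment (cf. \cite{McD}). Here the greedy choice is replaced by Painter's strategy.

\medskip\noindent{\bf Second proof of Theorem \ref{thm-main}.}
Go through the colours $c\in\bigcup_vL(v)$ in increasing order. Call $c$ {\em blocked} at $v$ if $c-\phi(u)\in D_{uv}$ for some vertex $u$ that has already been coloured. Mark every uncoloured vertex $v$ such that $c\in L(v)$ and $c$ is not blocked at $v$. If the marked set is non-empty, give the colour $c$ to the independent set chosen by the strategy of Theorem \ref{thm-paint}.

The resulting partial colouring is proper and respects the lists. If $\phi(u)<\phi(v)$, then $\phi(v)$ was not blocked at $v$, so $\phi(v)-\phi(u)\notin D_{uv}$.

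It remains to show that every vertex is coloured. A colour blocked at $v$ has the form $\phi(u)+j$ with $j\in D_{uv}$, so there are at most $s(v)$ such colours. A vertex $v$ that is never coloured is therefore marked at least $|L(v)|-s(v)\ge5$ times, contrary to Theorem \ref{thm-paint}.
\qed

\section{A proof of Theorem \ref{thm-matching}}

For the upper bound, let $D_{uv}=\{1,\ldots,q-1\}$ if $uv\in E(H)$, and $D_{uv}=\emptyset$ otherwise. A proper colouring avoids $D$ exactly when it is a $q$-backbone colouring, and $s(v)=(q-1)d_H(v)$. So Theorem \ref{thm-main} applies. For a matching the bound is $q+4$.

For the lower bound we adapt the usual way of constructing planar graphs that are not $4$-choosable, in which one gadget is attached for each colouring of two vertices (cf. \cite{Gut}). The same graph is used again in Section \ref{sec-forest}.

Let $A$ and $B$ be disjoint sets of integers, and let $p,p'$ be distinct integers outside $A\cup B$. Construct a plane graph $G(A,B,p,p')$ as follows.
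\begin{itemize}
\item Start with an edge $uv$.
\item For each $(\alpha,\beta)\in A\times B$, add a new edge $ww'$ and join both $w$ and $w'$ to both $u$ and $v$. These copies are drawn side by side between $u$ and $v$, so that each triangle $uww'$ and each triangle $vww'$ bounds a face.
\item Call the ordered triangles $(u,w,w')$ and $(v,w,w')$ the {\em test triangles} of $(\alpha,\beta)$. Their {\em targets} are $(\alpha,p,p')$ and $(\beta,p',p)$, respectively.
\item Inside each test triangle $(y_1,y_2,y_3)$, add a triangle $z_1z_2z_3$ and join $z_i$ to $y_j$ for all $j\ne i$. These six vertices induce an octahedron.
\end{itemize}
We denote the target of $(y_1,y_2,y_3)$ by $(\gamma_1,\gamma_2,\gamma_3)$. Its entries are distinct. The construction has the following property.
\begin{quote}
$(*)$ If $\phi(u)=\alpha$, $\phi(v)=\beta$, and the vertices $w,w'$ of $(\alpha,\beta)$ satisfy $\{\phi(w),\phi(w')\}=\{p,p'\}$, then one of the two test triangles of $(\alpha,\beta)$ is coloured by its target.
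\end{quote}

Now let $A$ and $B$ be disjoint sets of $q+3$ negative integers each, and let $p=0$ and $p'=q$. Obtain $G$ from $G(A,B,p,p')$ by adding, inside each test triangle, a vertex $z_4$ in the face $z_3y_1y_2$, joined to $z_3$, $y_1$ and $y_2$. Let $M$ consist of $uv$ and all the edges $ww'$, $z_1z_2$ and $z_3z_4$. Then $M$ is a perfect matching of the planar graph $G$.

Put $I=\{0,\ldots,q\}$ and $J=\{q+1,\ldots,2q+1\}$. Let $L(u)=A$ and $L(v)=B$. In the copy belonging to $(\alpha,\beta)$, let
\begin{align*}
L(w)=L(w')&=I\cup\{\alpha,\beta\},\\
L(z_i)&=J\cup\{\gamma_j:j\ne i\}\qquad(i=1,2,3),\\
L(z_4)&=J\cup\{\gamma_1,\gamma_2\}.
\end{align*}
Every list has size $q+3$.

Suppose that $\phi$ is a $q$-backbone $L$-colouring of $(G,M)$, and consider the copy belonging to $(\alpha,\beta)=(\phi(u),\phi(v))$. The colours of $w$ and $w'$ lie in $I$ and differ by at least $q$, so they are $0$ and $q$. By $(*)$, some test triangle is coloured by its target. Inside it, $z_1,z_2,z_3,z_4$ all have colours in $J$. As $z_1z_2$ and $z_3z_4$ belong to $M$,
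$$\{\phi(z_1),\phi(z_2)\}=\{\phi(z_3),\phi(z_4)\}=\{q+1,2q+1\}.$$
But $z_3$ is adjacent to both $z_1$ and $z_2$, a contradiction. Hence $\ch_q(G,M)\ge q+4$.
\qed

In this example $s(v)=q-1$ at every vertex. So the list size in Theorem \ref{thm-main} is sharp for every constant value of $s$.

\section{A proof of Theorem \ref{thm-forest}}\label{sec-forest}

When the backbone has vertices of large degree, Theorem \ref{thm-main} requires long lists at those vertices. To spread this cost, we again colour from the smallest colour upwards, but give each vertex $v$ a head start $\tau_v$. For a vertex set $X$, let $E(X)$ be the set of edges with both ends in $X$.

\begin{lemma}\label{lem-shift}
Let $G$ be a graph with a positive integer $q_e$ on each edge $e$. Suppose that
$$\sum_{v\in X}|L(v)|>2\sum_{e\in E(X)}q_e$$
for every non-empty $X\subseteq V(G)$. Then $G$ has an $L$-colouring $\phi$ with $|\phi(u)-\phi(v)|\ge q_{uv}$ for every edge $uv$.
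\end{lemma}

\begin{proof}
For an edge $e$ and a real number $z$, let
$$g_e(z)=\min\{2q_e,\max\{0,q_e+z\}\}.$$
This function is continuous and non-decreasing, and $g_e(z)+g_e(-z)=2q_e$. We first find real numbers $\tau_v$ such that
\begin{equation}\label{eq-load}
\sum_{u\in N_G(v)}g_{uv}(\tau_u-\tau_v)<|L(v)|\qquad\text{for all }v.
\end{equation}

Let $n=|V(G)|$ and $b_v=|L(v)|-\frac1{2n}$. Both sides of the hypothesis are integers, so
\begin{equation}\label{eq-slack}
\sum_{v\in X}b_v-2\sum_{e\in E(X)}q_e\ge\frac12\qquad\text{for all non-empty }X.
\end{equation}
Let $h_e(z)=\int_{-\infty}^zg_e$. Then $h_e(z)=0$ for $z\le-q_e$, $h_e(z)=(q_e+z)^2/2$ for $|z|\le q_e$, and $h_e(z)=2q_ez$ for $z\ge q_e$. In each case $h_e(z)\ge2q_e\max\{z,0\}$. Fix an ordering of the vertices and define
$$\Phi(\tau)=\sum_vb_v\tau_v+\sum_{uv\in E(G),\ u<v}\bigl(h_{uv}(\tau_u-\tau_v)-2q_{uv}\tau_u\bigr).$$
The function $\Phi$ is continuously differentiable, and $g_e(z)+g_e(-z)=2q_e$ gives
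$$\frac{\partial\Phi}{\partial\tau_v}=b_v-\sum_{u\in N_G(v)}g_{uv}(\tau_u-\tau_v).$$
For $\tau\in[0,\infty)^{V(G)}$, put $X_y=\{v:\tau_v>y\}$. By the lower bound on $h_e$ and (\ref{eq-slack}),
\begin{align*}
\Phi(\tau)&\ge\sum_vb_v\tau_v-2\sum_{uv\in E(G)}q_{uv}\min\{\tau_u,\tau_v\}\\
&=\int_0^\infty\Bigl(\sum_{v\in X_y}b_v-2\sum_{e\in E(X_y)}q_e\Bigr)dy\ \ge\ \frac12\max_v\tau_v.
\end{align*}
Hence $\Phi$ attains a minimum on $[0,\infty)^{V(G)}$. All partial derivatives are non-negative at a minimum point, and this gives (\ref{eq-load}).

We now show, by induction on the number of vertices, that (\ref{eq-load}) implies the existence of the colouring. By (\ref{eq-load}) all lists are non-empty. Let $a_v=\min L(v)$, choose a vertex $u$ that minimises $a_u-\tau_u$, and put $\phi(u)=a_u$. From the list of each neighbour $v$ of $u$, delete the colours $c$ with $|c-a_u|<q_{uv}$.

At most $2q_{uv}-1$ colours are deleted from $L(v)$, and they all satisfy $a_v\le c\le a_u+q_{uv}-1$. So their number is at most $g_{uv}(a_u-a_v)$. By the choice of $u$ we have $a_u-a_v\le\tau_u-\tau_v$, so this number is at most $g_{uv}(\tau_u-\tau_v)$. The last quantity is the term that disappears from the left side of (\ref{eq-load}) when $u$ is removed. Therefore (\ref{eq-load}) holds for $G-u$ with the reduced lists, and the induction hypothesis completes the colouring.
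\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-forest}.}
Let $F$ be a forest in a planar graph $G$. Put $q_e=q$ for $e\in E(F)$ and $q_e=1$ for the other edges. A non-empty vertex set $X$ spans fewer than $3|X|$ edges of $G$ and fewer than $|X|$ edges of $F$. Hence
$$2\sum_{e\in E(X)}q_e<6|X|+2(q-1)|X|=(2q+4)|X|,$$
and Lemma \ref{lem-shift} gives $\ch_q(G,F)\le2q+4$.

For the lower bound, choose disjoint sets $A$ and $B$ of size $2q+2$ and four further distinct integers $p,p',r,r'$, with all of these numbers multiples of $2q$. Let $G=G(A,B,p,p')$, and read the indices in each test triangle modulo $3$. Let $T$ consist of $uv$ and all the edges $uw$, $uw'$ and $z_iy_{i+1}$. Every vertex other than $u$ is joined in $T$ to exactly one vertex that was constructed before it, so $T$ is a spanning tree.

Write $W(\gamma)=\{c\in\mathbb Z:|c-\gamma|<q\}$. Let $L(u)=A$ and $L(v)=B$. In the copy belonging to $(\alpha,\beta)$, let
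$$L(w)=L(w')=W(\alpha)\cup\{\beta,p,p'\},\qquad L(z_i)=W(\gamma_{i+1})\cup\{\gamma_{i+2},r,r'\}.$$
Every list has size $2q+2$.

Suppose that $\phi$ is a $q$-backbone $L$-colouring of $(G,T)$. In the copy belonging to $(\phi(u),\phi(v))$, the adjacent vertices $w$ and $w'$ can only receive $p$ and $p'$. By $(*)$, some test triangle is coloured by its target. Inside it, the three pairwise adjacent vertices $z_1,z_2,z_3$ can only receive $r$ and $r'$, a contradiction. Hence $\ch_q(G,T)\ge2q+3$.
\qed

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, {\em Combinatorial Nullstellensatz}, Combin. Probab. Comput. 8 (1999) 7--29.

\bibitem{BFGW} H. Broersma, F. V. Fomin, P. A. Golovach, G. J. Woeginger, {\em Backbone colorings for graphs: tree and path backbones}, J. Graph Theory 55 (2007) 137--152.

\bibitem{BFM} H. J. Broersma, J. Fujisawa, L. Marchal, D. Paulusma, A. N. M. Salman, K. Yoshimoto, {\em $\lambda$-backbone colorings along pairwise disjoint stars and matchings}, Discrete Math. 309 (2009) 5596--5609.

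\bibitem{BFLZ} Y. Bu, S. Finbow, D. D.-F. Liu, X. Zhu, {\em List backbone colouring of graphs}, Discrete Appl. Math. 167 (2014) 45--51.

\bibitem{Gut} S. Gutner, {\em The complexity of planar graph choosability}, Discrete Math. 159 (1996) 119--130.

\bibitem{HK} F. Havet, A. D. King, {\em List circular backbone colouring}, Discrete Math. Theor. Comput. Sci. 16 (1) (2014) 89--104.

\bibitem{McD} C. McDiarmid, {\em On the span in channel assignment problems: bounds, computing and counting}, Discrete Math. 266 (2003) 387--397.

\bibitem{NWZ} S. Norine, T.-L. Wong, X. Zhu, {\em Circular choosability via combinatorial Nullstellensatz}, J. Graph Theory 59 (2008) 190--204.

\bibitem{Sch} U. Schauz, {\em Mr. Paint and Mrs. Correct}, Electron. J. Combin. 16 (1) (2009) R77.

\bibitem{Tho} C. Thomassen, {\em Every planar graph is $5$-choosable}, J. Combin. Theory Ser. B 62 (1994) 180--181.

\bibitem{Voi} M. Voigt, {\em List colourings of planar graphs}, Discrete Math. 120 (1993) 215--219.

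\bibitem{Zhu} X. Zhu, {\em The Alon--Tarsi number of planar graphs}, J. Combin. Theory Ser. B 134 (2019) 354--358.

\end{thebibliography}

\end{document}
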